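# Disorder corrections to the Hall resistivity of a sliding two-dimensional Wigner crystal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that pinning changes the dc Hall resistivity of an elastic Wigner crystal sliding in a magnetic field, contrary to the accepted symmetry argument. We carry the high-velocity expansion through fourth order in the random potential and isolate the force that is odd in the field $B$. Impurities of one sign produce a Hall offset at third order. For isotropic Gaussian disorder and weakly damped magnetophonons, the Hall resistivity at velocity $v$ is $(B/ne)[1-C(E_0/Bv)^2]$, where $E_0$ is the second-order pinning field. When the shortest reciprocal vectors dominate, $C$ is a pure number. For a screened interaction we obtain it in closed form and prove that it is positive for every generic sliding direction. For the bare Coulomb interaction we reduce it to single integrals. We also treat strong damping, relevant to vortex lattices, and find the next term of the longitudinal $I$–$V$ law.

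## I. INTRODUCTION

Two-dimensional electrons at small Landau-level filling form a Wigner crystal, which impurities pin and a sufficiently large electric field sets in motion. The Hall voltage is a natural probe of the moving state. If the Hall resistivity is $B/ne$ whatever the disorder, it counts the sliding electrons, and any deviation points to physics beyond uniform elastic sliding.

Zhu, Littlewood and Millis (ZLM) [1] studied this state with the high-velocity expansion of Schmid and Hauger and of Larkin and Ovchinnikov [2]. At second order in the potential they found a constant offset in the longitudinal field and no change in the Hall field. They also argued that the Hall result is exact for any isotropic disorder.

Vinokur *et al.* [3] made the corresponding statement for vortices. It was confirmed at lowest order by Liu, Clinton and Lobb [4] and has been used in later self-consistent theory [5]. The variational theory of the pinned crystal also gives the classical value [6]. The lowest-order method has recently been applied to skyrmion crystals [7].

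Several other transverse effects are known:

1. A lattice moving off a symmetry axis feels a transverse force that is even in $B$ [2,8]. Along an axis it can be transversely pinned [9].
2. Pinning changes the Hall response in a model vortex pinning potential [10] and in simulations of plastic vortex flow [11].
3. Single particles make side jumps at defects [12], and simulations of Wigner solids show a drive-dependent Hall angle [13]. Longitudinal drag alone also changes that angle, so it does not by itself test the Hall resistivity.

We know of no calculation of the force odd in $B$, beyond the order at which it vanishes, for an elastic crystal in a random potential. We give that calculation here and find that the classical Hall resistivity is special to second order. The new terms are analogues of skew scattering in the anomalous Hall effect [14], with emitted phonons in place of scattered electrons.

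The paper is arranged as follows. Section II defines the model and explains the gap in the symmetry argument. Section III derives the third- and fourth-order coefficients for arbitrary velocity and damping. Sections IV and V evaluate them in the elastic regime. Section VI collects the results and their limits, Sec. VII discusses experiments, and Sec. VIII concludes.

## II. EQUATION OF MOTION AND THE HALL FIELD

We state the model in Sec. IIA, examine its symmetries in Sec. IIB, and construct the steady state in Sec. IIC.

### A. Model

The electron belonging to site $R$ of a triangular lattice of density $n$ is at $R+vt+u_R(t)$. It obeys

$$
(\eta+bJ)(v+\dot u_R)+\sum_{R'}D(R-R')\,u_{R'}=eE-\nabla V(R+vt+u_R). \tag{1}
$$

Here $J$ is the rotation by $+90^\circ$, $b=eB>0$, and $\eta>0$ is the friction coefficient. This is the lattice form of the ZLM model, with $\eta=m\lambda$, $b=m\omega_c$, and the electronic form factor absorbed into $V$. As in their Green's function, inertia is dropped.

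The matrix $D(q)$ is real, symmetric, even and Lipschitz continuous. It is periodic in the reciprocal lattice $\{K\}$ and positive definite away from it. At $q=K+k$ with $k$ small, its transverse and longitudinal eigenvalues are

$$
D_T=\mu k^2,\qquad D_L=\gamma k^\sigma . \tag{2}
$$

The bare Coulomb interaction has $\sigma=1$, and one screened by a gate has $\sigma=2$.

The potential is statistically homogeneous and isotropic. Its spectrum $\Gamma(q)$ and its real third cumulant $\Gamma_3(q_0,q_1,q_2)$ are smooth, and $V$ has no Fourier components beyond some cutoff. Independent impurities of density $n_i$ and form factor $\phi(q)$ give $\Gamma=n_i\phi^2$ and $\Gamma_3=n_i\phi(q_0)\phi(q_1)\phi(q_2)$. We write $\int_q=\int d^2q/(2\pi)^2$.

We hold the current $nev$ fixed along $x$, so that $\sum_Ru_R=0$. The direction is generic, meaning that $K\cdot v\neq0$ for all $K\ne0$. Values quoted for symmetry directions are limits from generic ones.

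### B. What Symmetry Allows

Averaging Eq. (1) over sites and time gives

$$
eE=(\eta+bJ)v+F,\qquad F=\langle\nabla V(R+vt+u_R)\rangle . \tag{3}
$$

Let $F^-$ be the part of $F$ that is odd in $B$. The Hall resistivity, defined by antisymmetrizing in the field, is

$$
\rho_H=\frac{B}{ne}\left(1+\frac{F_y^-}{bv}\right). \tag{4}
$$

The argument of Refs. [1,3] takes $F$ parallel to $v$. However, even full rotational invariance permits $F=f_1v+f_2Jv$. A reflection reverses $B$, so it requires only that $f_2$ be odd in $B$. The potential does not depend on $B$, but the displacements in Eq. (3) do, and $f_2$ must be calculated.

### C. Steady State of a Finite Sample

Take periodic boundary conditions and replace $V$ by $\epsilon V$. For $\epsilon=0$,

$$
\frac{d}{dt}\,\tfrac12u\cdot Du=-\eta|\dot u|^2=-\frac{\eta\,|Du|^2}{\eta^2+b^2}.
$$

Since $D$ is positive on displacements of zero mean, the retarded kernel on that space decays exponentially.

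The potential is a trigonometric polynomial. For small complex $\epsilon$, the integral form of Eq. (1) is therefore a contraction on a ball of bounded functions of time, and its fixed point is analytic in $\epsilon$. For small real $\epsilon$ it attracts every other solution, because $\nabla V$ is globally Lipschitz.

The series below thus converges in a finite sample. A single nonzero coefficient of $F_y^-$ disproves the identity $\rho_H=B/ne$.

## III. PERTURBATION THEORY: THE FORCE ODD IN THE FIELD

Section IIIA sets up the series. The third and fourth orders are found in Secs. IIIB and IIIC, and the limit of infinite area is justified in Sec. IIID. No long-wavelength approximation is made.

### A. The Green's Function and the Series

With $\omega=q\cdot v$, the Green's function is

$$
\mathcal G(q)=[D+i\omega(\eta+bJ)]^{-1}=S+HJ,\qquad
S=\frac{\operatorname{adj}D+i\omega\eta}{\Delta},\qquad H=-\frac{i\omega b}{\Delta}, \tag{5}
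$$

$$
\Delta=\det D+i\omega\eta\operatorname{tr}D-\omega^2(\eta^2+b^2).
$$

The symmetric matrix $S$ is even in $B$, and the scalar $H$ is odd. A bar denotes complex conjugation, so $\mathcal G(-q)=\bar{\mathcal G}(q)$. Single and double primes denote real and imaginary parts.

For a complex unit vector $\xi$, the number $\xi^\dagger\mathcal G^{-1}\xi$ has imaginary part $\eta\omega$. Its real part is at least $D_{\min}-b|\omega|$, where $D_{\min}$ is the smaller eigenvalue of $D$. Its modulus is therefore at least $\max[\eta|\omega|,\ \eta D_{\min}/(\eta+b)]$. For a generic direction it follows that

$$
\|\mathcal G(q)\|\le \mathrm{const}/q^2 \tag{6}
$$

on bounded sets of $q$.

The steady state has the form $u_R(t)=U(R+vt)$, with

$$
U_q=-\mathcal G(q)\,[\nabla V(r+U(r))]_q . \tag{7}
$$

The constraint on the current sets $U_q=0$ when $q$ is exactly a reciprocal vector.

Iterating Eq. (7) expresses the $N$th-order force as a sum over rooted trees with $N$ vertices, according to three rules:

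1. Vertex $j$ carries $V_{q_j}$, with $\sum q_j=0$. The root carries an extra factor $iq_0$.
2. An edge from parent $i$ to child $j$ carries $q_i\cdot\mathcal G(\ell)q_j$, where $\ell$ is the total wave vector of the branch starting at $j$. Trees with $\ell=0$ on some edge are omitted.
3. The other $N-1$ vertices are labelled, and each tree has weight $1/(N-1)!$.

At second order,

$$
F_2=-\int_q\Gamma(q)\,q\,(q\cdot S''q). \tag{8}
$$

This is the ZLM result. The function $H$ drops out of it only because $q\cdot Jq=0$.

### B. Third Order

Let $q_0+q_1+q_2=0$ and $\mathcal G_j=\mathcal G(q_j)$. The two tree shapes give

$$
F_3=-\int_{q_1,q_2}\Gamma_3\,q_0\operatorname{Im}\Big[\tfrac12(q_0\cdot\mathcal G_1q_1)(q_0\cdot\mathcal G_2q_2)+(q_0\cdot\bar{\mathcal G}_0q_1)(q_1\cdot\mathcal G_2q_2)\Big]. \tag{9}
$$

Put $\tau=q_0\cdot Jq_1=q_1\cdot Jq_2=q_2\cdot Jq_0$. It changes sign when two labels are exchanged. We keep the terms with one factor $H$ and exchange $1\leftrightarrow2$ in the one containing $H_1$. The bracket becomes

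$$
\tau\,\big[H_2\;q_0\cdot(\bar S_0-S_1)q_1+\bar H_0\;q_1\cdot S_2q_2\big].
$$

In the first term, relabel $(0,1,2)\to(1,2,0)$. In the second, use $q_0=-q_1-q_2$ and conjugate inside the imaginary part. With $y_j=q_1\cdot S_jq_2$, the integrand is then

$$
-\Gamma_3\,\tau\operatorname{Im}\big\{H_0\,[\,q_1\bar y_1+q_2\bar y_2+q_1(\bar y_2-y_2)\,]\big\}.
$$

The combination $q_1\bar y_1+q_2\bar y_2$ is symmetric under $1\leftrightarrow2$, so it integrates to zero against $\tau$. Hence

$$
F_3^-=2\int_{q_1,q_2}\Gamma_3\;q_1\,\tau\,H'(q_0)\;\big(q_1\cdot S''(q_2)\,q_2\big). \tag{10}
$$

Only the dissipative parts of $\mathcal G$ survive.

### C. Fourth Order for Gaussian Disorder

For Gaussian disorder $F_3$ averages to zero. At fourth order, Wick's theorem assigns $-p$ to the root and $p,q,-q$ to the other vertices, with weight $3/3!=1/2$.

Of the sixteen labelled trees, four contain the branch $\{q,-q\}$ and are omitted. Two are stars, centered on the root and on $p$, and have equal values. The other ten form five pairs under $q\to-q$.

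Now let $(q_1,q_2,q_3)=(p,\,q,\,-p-q)$ and $\tau=p\cdot Jq$, and define

$$
s_j=p\cdot S_jq,\qquad X_j=p\cdot\mathcal G_jq=s_j+\tau H_j,\qquad Y_j=q\cdot\mathcal G_jp=s_j-\tau H_j .
$$

The six contributions of unit weight are listed below. The root is $\bullet$, and the children of a vertex follow it in parentheses.

| Tree | Value |
|---|---|
| the two stars | $X_2\bar X_2\;p\cdot S_1p$ |
| $\bullet(p(q),\,-q)$ | $-X_2\bar X_2\;p\cdot\bar S_3p$ |
| $\bullet(q(p,\,-q))$ | $X_1Y_1\;q\cdot\bar S_2q$ |
| $\bullet(-q(q(p)))$ | $-X_1Y_1\;q\cdot\bar S_3q$ |
| $\bullet(q(p),\,-q)$ | $-Y_1\bar X_2\bar X_3$ |
| $\bullet(-q(p(q)))$ | $-X_1X_2\bar Y_3$ |

Their sum gives

$$
F_4=\int_{p,q}\Gamma(p)\Gamma(q)\,p\operatorname{Im}\Big[|X_2|^2\,p\cdot(S_1-\bar S_3)p+X_1Y_1\,q\cdot(\bar S_2-\bar S_3)q-Y_1\bar X_2\bar X_3-X_1X_2\bar Y_3\Big]. \tag{11}
$$

The product $X_1Y_1$ is even in $B$. By Eq. (5), the odd part of $|X_2|^2$ is $-2\tau(\eta/b)(p\cdot q)|H_2|^2$. The odd part of $Y_1\bar X_2\bar X_3+X_1X_2\bar Y_3$ is

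$$
2\tau\,\big[\,is_2''(H_1\bar s_3-s_1\bar H_3)+H_2'(s_1\bar s_3-\tau^2H_1\bar H_3)\,\big].
$$

Therefore

$$
\begin{aligned}
F_4^-=-2\int_{p,q}\Gamma(p)\Gamma(q)\,p\,\tau\,\Big\{&s_2''\operatorname{Re}(H_1\bar s_3-s_1\bar H_3)+H_2'\operatorname{Im}(s_1\bar s_3)\\
&-\tau^2H_2'\operatorname{Im}(H_1\bar H_3)+\frac{\eta}{b}(p\cdot q)|H_2|^2\;p\cdot(S_1''+S_3'')p\Big\}.
\end{aligned} \tag{12}
$$

### D. The Limit of Infinite Area

Higher orders of the high-velocity expansion can be infrared singular [9]. Equations (10) and (12) are not.

The quantity $|\tau|$ is at most the product of the lengths of any two of the three wave vectors. By Eq. (6), the integrand of Eq. (10) is then $O(1/|q_0|)$. The first three terms of Eq. (12) give an integrand $O(1/|q_3|)$.

For the last term, the resolvent identity gives

$$
\|S_1''+S_3''\|=\|S''(p)-S''(p+q)\|\le\mathrm{const}\,\frac{|q|}{p^2q_3^2}.
$$

Its integrand is thus bounded by a constant times $p^2/(|q||q_3|)\le|p|\,(1/|q|+1/|q_3|)$.

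In two dimensions, a disk of radius $r$ around such a singularity contributes $O(r)$, both to the integral and to the finite-sample sum. The disorder-averaged coefficients of a finite sample therefore converge to Eqs. (10) and (12).

## IV. ELASTIC REGIME: IMPURITIES OF ONE SIGN

We now turn to the regime treated by ZLM, in which the washboard frequencies $K\cdot v$ excite phonons of wave number $\kappa\ll K$. We keep the leading order in $\kappa/K$ and in $D_T/D_L$. Section IVA gives the weights that enter, and Sec. IVB gives the Hall offset.

### A. Dissipative Weights

Away from the reciprocal vectors, $S''=O(v)$ and $H'=O(v^2)$. Near each $K\neq0$ they have peaks of weights

$$
\int_kS''=-g\operatorname{sgn}\omega,\quad g=\frac{\eta|\omega|}{2}\int_k\frac{D_L^2}{|\Delta|^2};\qquad
\int_kH'=-h,\quad h=\eta b\omega^2\int_k\frac{D_L}{|\Delta|^2}. \tag{13}
$$

Both $g$ and $h$ are positive. They are elementary in two limits.

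*Weak damping.* Define $\kappa$ by $D_LD_T=b^2\omega^2$ and suppose $\eta|\omega|\ll D_T(\kappa)$. This is the case $\kappa_\lambda\ll\kappa_\omega$ of Ref. [1]. Then $\operatorname{Im}\Delta^{-1}\to-\pi\operatorname{sgn}\omega\;\delta(D_LD_T-b^2\omega^2)$, and

$$
g=\frac1{4(\sigma+2)\mu},\qquad h=2g\sqrt{D_T(\kappa)/D_L(\kappa)} . \tag{14}
$$

*Strong damping.* Here $\Delta\simeq D_L(D_T+i\eta\omega)$, $\kappa^2=\eta|\omega|/\mu$ and $g=1/16\mu$. We find

$$
h=\frac{b}{4\gamma}\sqrt{\frac{|\omega|}{2\mu\eta}}\quad(\sigma=1),\qquad
h\simeq\frac{b\Lambda}{4\pi\gamma\eta},\quad\Lambda=\ln\frac{\gamma\eta^2}{\mu(\eta^2+b^2)}\quad(\sigma=2). \tag{15}
$$

The logarithm comes from the range $|\omega|(\eta^2+b^2)/\eta\gamma\ll k^2\ll\kappa^2$, where $H\simeq-b/\eta\gamma k^2$.

For explicit numbers we assume that the six shortest reciprocal vectors, of length $K$, dominate. This is appropriate for remote dopants. Let $\varphi$ be the angle from $v$ to the nearest of these vectors. The three positive washboard frequencies are $w$, $zw$ and $(1-z)w$, where

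$$
w=Kv\cos\varphi,\qquad z=\tfrac12\big(1-\sqrt3\tan|\varphi|\big).
$$

Sliding along a lattice row corresponds to $z\to0$, and sliding along a shortest reciprocal vector to $z\to\frac12$. Equation (8) gives the ZLM offset,

$$
F_{2x}=eE_0\cos\varphi,\qquad eE_0=4g\,\Gamma(K)K^3 . \tag{16}
$$

### B. The Hall Offset

For any vectors $P,Q$ with frequencies $\omega_P,\omega_Q$,

$$
(P\cdot JQ)\,P_y=\big[P^2\omega_Q-(P\cdot Q)\,\omega_P\big]/v . \tag{17}
$$

Equation (10) reduces to a sum over the twelve ordered triples $K_0+K_1+K_2=0$, each with $K_1\cdot K_2=-K^2/2$. Equations (13) and (17) give

$$
F_{3y}^-=-\frac{g\,\Gamma_3K^4}{2v}\sum(\omega_2-\omega_0)\operatorname{sgn}\omega_2\;h(\omega_0).
$$

The frequency triples are the permutations of $\pm\big(-w,\ zw,\ (1-z)w\big)$. With $\Gamma_3/\Gamma=\phi(K)$, the sum is

$$
F_{3y}^-=-\tfrac32\,\phi(K)K^2\,h_{\rm av}\;eE_0\cos\varphi, \tag{18}
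$$

$$
h_{\rm av}=\tfrac16\big[3h(w)+(2-z)\,h(zw)+(1+z)\,h((1-z)w)\big]>0 .
$$

Impurities with $\phi(K)>0$ lower $\rho_H$, and those with $\phi(K)<0$ raise it.

## V. ELASTIC REGIME: GAUSSIAN DISORDER

The term (18) vanishes when $V$ and $-V$ are equally likely. We now show that the Hall resistivity changes even then. Weak damping is treated in Secs. VA–VC, strong damping in Sec. VD, and the longitudinal field in Sec. VE.

If two of the $q_j$ in Eq. (12) lie within about $\kappa$ of reciprocal vectors, so does the third. Apart from vertex factors, such a region contributes of order $h/(\mu\kappa)^2$. Other regions lack the factor $\kappa^{-2}$.

We therefore put $p=P+k_1$ and $q=Q+k_2$, with $P,Q$ reciprocal vectors, and define

$$
k_3=-k_1-k_2,\qquad \omega_1=P\cdot v,\quad\omega_2=Q\cdot v,\quad\omega_3=-\omega_1-\omega_2 .
$$

Pairs with $P\cdot JQ=0$ have $\tau=O(K\kappa)$. They are smaller by $\kappa/K$, up to logarithms, and are dropped.

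### A. Weak Damping

The second line of Eq. (12) is smaller than the first by $D_T/D_L$. For the cubic term this follows from $|H|^2/\|S\|^2\sim b^2\omega^2/D_L^2$. For the last term it follows from $(\eta/b)|H|^2=-H'/\operatorname{tr}D$.

In the first line we may put $s_j=N_j/\Delta_j$, with $N_j=D_L(k_j)(P\cdot J\hat k_j)(Q\cdot J\hat k_j)$. That line becomes

$$
b\,(\omega_1N_2N_3+\omega_2N_3N_1+\omega_3N_1N_2)\;\operatorname{Im}\frac1{\Delta_2}\;\operatorname{Im}\frac1{\Delta_1\bar\Delta_3}. \tag{19}
$$

Let $\theta_l$ be the angle opposite the side $k_l$ in the triangle $k_1,k_2,k_3$, and let $(i,j,l)$ be a permutation of $(1,2,3)$. Averaging over rotations of the triangle gives

$$
\langle N_iN_j\rangle=\tfrac14D_L(k_i)D_L(k_j)\,\big(A-P^2Q^2\sin^2\theta_l\big),\qquad A=(P\cdot Q)^2+\tfrac12P^2Q^2 .
$$

As $\eta\to0$, each term of Eq. (19) contains two delta functions and one principal value. Rescale $k$ so that $D_LD_T=b^2k^{\sigma+2}$. The delta functions then fix $k_i=|\omega_i|^{2/(\sigma+2)}$, and likewise $k_j$.

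The product of these distributions is well defined. The three lengths are independent coordinates except on degenerate triangles. The triangle with all three sides on shell is nondegenerate, because $|\omega|^{2/(\sigma+2)}$ is strictly subadditive.

Using $\int_kD_L\operatorname{Im}\Delta^{-1}=-2g\operatorname{sgn}\omega$ twice, we obtain

$$
F_4^-=\frac{2g^2}{b}\sum_{P,Q}\Gamma(P)\Gamma(Q)\;P\,(P\cdot JQ)\,(I_1-I_3), \tag{20}
$$

$$
I_l=\operatorname{sgn}(\omega_i\omega_j)\;\mathrm{PV}\!\!\int_0^\pi\frac{d\theta_l}{\pi}\,\frac{k_l^\sigma}{k_l^{\sigma+2}-\omega_l^2}\sum_{m=1}^3\frac{\omega_m}{k_m^\sigma}\big(A-P^2Q^2\sin^2\theta_m\big). \tag{21}
$$

Here $k_l^2=k_i^2+k_j^2-2k_ik_j\cos\theta_l$. The stiffness $\gamma$ has dropped out, and $I_l$ is odd and homogeneous of degree $-1$ in the frequencies. Thus $F_4^-\propto1/bv$ for any disorder spectrum.

For the six shortest vectors, define

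$$
\chi(\omega_1,\omega_2)=\frac{4(I_1-I_3)}{K^4},\qquad\psi(\omega_1,\omega_2)=\chi(\omega_1,\omega_2)-\chi(\omega_1,-\omega_2),
$$

$$
\Psi_c(z)=(z-c)\,\psi(1,z)+(1-cz)\,\psi(z,1).
$$

By Eq. (17), $\Psi_c(z)$ collects the signs and orderings of a pair of positive-frequency vectors with mutual cosine $c$ and frequency ratio $z$. There are three such pairs, so

$$
F_{4y}^-=-C\,\frac{(eE_0)^2}{bv},\qquad
C=-\frac1{16}\Big[\Psi_{1/2}(z)+\Psi_{1/2}(1-z)+\Psi_{-1/2}\Big(\frac z{1-z}\Big)\Big]. \tag{22}
$$

To evaluate $C$ we use

$$
\mathrm{PV}\!\!\int_0^\pi\frac{d\theta/\pi}{a_0-a_1\cos\theta}=\begin{cases}0,&|a_0|<a_1,\\ (a_0^2-a_1^2)^{-1/2},&a_0>a_1>0.\end{cases} \tag{23}
$$

### B. Screened Interaction

For $\sigma=2$, the ratio $\sin^2\theta_m/k_m^2$ is independent of $m$ by the law of sines. Since $\sum\omega_m=0$, the sine terms in Eq. (21) cancel.

With $y=k_l^2$, the remaining integrand, including its sign prefactor, is

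$$
-A\operatorname{sgn}\omega_l\;\frac{2y-|\omega_l|}{y^2-\omega_l^2}\quad(\omega_i\omega_j>0),\qquad\quad
-\frac{A\,\omega_l}{y^2-\omega_l^2}\quad(\omega_i\omega_j<0).
$$

By Eq. (23), only the partial fraction with its pole at $y=-|\omega_l|$ contributes. Writing $\omega_{\max}=\max_m|\omega_m|$, we find

$$
I_l=\frac A4\operatorname{sgn}\omega_l\times\begin{cases}-3\,(\omega_i^2+\omega_i\omega_j+\omega_j^2)^{-1/2},&|\omega_l|=\omega_{\max},\\[2pt] (\omega_{\max}|\omega_l|)^{-1/2},&\text{otherwise.}\end{cases} \tag{24}
$$

Equations (20) and (24) give the odd force in closed form for an arbitrary spectrum. For the shortest vectors and $0<z<1$,

$$
\begin{aligned}
\tfrac43\psi(1,z)&=\frac1{\sqrt{1+z}}-\frac1{\sqrt{1-z}}+\frac3{\sqrt{1-z+z^2}}-\frac3{\sqrt{1+z+z^2}},\\
\tfrac43\psi(z,1)&=\frac1{\sqrt z}\Big(\frac1{\sqrt{1+z}}-1\Big)+\frac1{\sqrt{1-z}}-\frac3{\sqrt{1+z+z^2}}.
\end{aligned} \tag{25}
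$$

We now prove that $C>0$. The first term of the second line is at most $(1+z)^{-1/2}-1$. Also $\frac13(1+z+z^2)\le1-z+z^2\le1$. Hence

$$
\Psi_1(z)=(1-z)[\psi(z,1)-\psi(1,z)]\le\tfrac32\sqrt{1-z}-3(1-z)\le\tfrac3{16},
$$

$$
\Psi_{-1}(z)=(1+z)[\psi(z,1)+\psi(1,z)]\le\tfrac34\big[2\sqrt{1+z}-(1+z)+3\sqrt3-6\big]<\tfrac3{16}.
$$

The first bound also gives $\Psi_1(z)+\Psi_1(1-z)\le\frac32\sqrt2-3$. Because $\Psi_c=\frac{1+c}2\Psi_1+\frac{1-c}2\Psi_{-1}$, the bracket in Eq. (22) is at most

$$
\tfrac34\big(\tfrac32\sqrt2-3\big)+\tfrac32\cdot\tfrac3{16}<-\tfrac38 .
$$

Thus $C>3/128$ for every generic direction, and averaging Eq. (22) over crystal orientations cannot remove the correction.

The limits along a lattice row and along a reciprocal vector are

$$
C_{\rm row}=\frac3{64}\Big(3+\sqrt3-\frac1{\sqrt2}\Big)\simeq0.189,\qquad
C_K=\frac9{128}\Big(\frac6{\sqrt7}+\frac4{\sqrt3}-2-\sqrt2\Big)\simeq0.082 . \tag{26}
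$$

### C. Bare Coulomb Interaction

For $\sigma=1$ and the shortest vectors, put $x=k_l$ and $\theta=\theta_l$. The law of sines turns Eq. (21) into

$$
\frac{4I_l}{K^4}=\operatorname{sgn}(\omega_i\omega_j)\;\mathrm{PV}\!\!\int_0^\pi\frac{d\theta}\pi\,\frac{M}{x^3-\omega_l^2},\qquad
M=3(\omega_l+\alpha x)-4\Big(\omega_l+\frac\beta x\Big)\sin^2\theta, \tag{27}
$$

where $\alpha=\omega_i/k_i+\omega_j/k_j$ and $\beta=\omega_ik_i+\omega_jk_j$. Together with Eq. (22), this determines $C$ in every generic direction.

Near a symmetry direction, some triples contain one small frequency $\delta$, while the other two tend to $\pm1$ after rescaling. There are two cases.

1. If $\omega_l=\delta$, then $M=\delta[3+O(x)]$. The region $x\simeq\theta\sim|\delta|^{2/3}$ gives $4I_l/K^4=\operatorname{sgn}\delta\,/(\sqrt3\,|\delta|^{1/3})+o(1)$.
2. If $\omega_i=\delta$ and $\omega_j=\pm1$, then $M=\omega_j(x-1)(3+4x^{-1}\sin^2\theta)+3x\delta/k_i+O(\delta)$, with $x-1=O(k_i)$. By Eq. (23) the last two terms give $o(1)$. The first gives $4I_l/K^4\to\frac53\operatorname{sgn}\delta$.

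Both results are odd in $\delta$ and do not depend on which large frequency is positive. They therefore cancel in pairs in $\Psi_c$, leaving $\Psi_c(0)=0$ and $\Psi_c(1)=2(1-c)\chi(1,1)$. In addition $\chi(1,-2)=0$, since there $\omega_1=\omega_3$. Consequently

$$
C_{\rm row}=-\tfrac1{16}\chi(1,1),\qquad C_K=-\tfrac3{16}\big[\chi(1,1)+\chi(1,2)\big]. \tag{28}
$$

Four integrals remain. In each we remove the pole at $x_0=|\omega_l|^{2/3}$ by subtracting $2M(x_0)/[3x_0(x^2-x_0^2)]$, whose principal value is zero. The table lists the resulting smooth integrands, with the sign prefactor included, and their trapezoidal means. The entries were evaluated by hand.

| $(\omega_i,\omega_j;\,\omega_l)$ | $0^\circ$ | $30^\circ$ | $60^\circ$ | $90^\circ$ | $120^\circ$ | $150^\circ$ | $180^\circ$ | Mean |
|---|---|---|---|---|---|---|---|---|
| $(1,-2;\,1)$ | −0.842 | 0.220 | 0.690 | 0.660 | 0.536 | 0.439 | 0.403 | 0.387 |
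| $(1,1;\,-2)$ | 2.547 | 2.404 | 1.737 | 0.956 | 0.295 | −0.135 | −0.283 | 1.065 |
| $(2,-3;\,1)$ | −0.631 | 0.331 | 0.431 | 0.350 | 0.272 | 0.223 | 0.206 | 0.233 |
| $(1,2;\,-3)$ | 1.280 | 1.372 | 1.115 | 0.657 | 0.226 | −0.065 | −0.167 | 0.644 |

Thus $\chi(1,1)\simeq-0.68$ and $\chi(1,2)\simeq-0.4$, which gives

$$
C_{\rm row}\simeq0.04,\qquad C_K\simeq0.2 . \tag{29}
$$

Doubling the step changes either estimate by less than ten percent.

### D. Strong Damping

Take $\sigma=2$ and $\Lambda\gg1$, as for a nearly incompressible vortex lattice with a small Hall angle.

The leading logarithm comes from the first line of Eq. (12), when the wave vector carrying $H$ lies in the range given below Eq. (15). We may then replace $H_j$ by $-h(2\pi)^2\delta(k_j)$. The second line carries no factor $\Lambda$.

The two remaining propagators are transverse, with denominators $\mu k^2+i\eta\omega$. They give

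$$
\int_ks_i''s_j'=-\frac{A\,\ell_{ij}}{16\pi\mu\eta},\qquad\ell_{ij}=\frac{\omega_i\ln|\omega_i/\omega_j|}{\omega_i^2-\omega_j^2}.
$$

With $L(\omega_1,\omega_2)=\ell_{23}-\ell_{21}+\ell_{13}-\ell_{31}$, we obtain

$$
F_4^-=-\frac h{8\pi\mu\eta}\sum_{P,Q}\Gamma(P)\Gamma(Q)\,P\,(P\cdot JQ)\,A\,L(\omega_1,\omega_2). \tag{30}
$$

Along a lattice row we need

$$
L(0,1)=L(1,-1)=\tfrac12,\qquad L(1,0)=1,\qquad L(1,1)=\tfrac43\ln2-\tfrac12 .
$$

By Eq. (17), each pair enters with the factor $\omega_2-c\,\omega_1$. The pairs of types $(0,1)$, $(1,0)$, $(1,-1)$ and $(1,1)$ contribute $4$, $0$, $-1$ and $\frac83\ln2-1$ respectively. Hence, to logarithmic accuracy,

$$
\frac{F_{4y}^-}{bv}=-\frac{3+4\ln2}{4\pi^2}\;\frac{\mu}{\gamma}\,\Lambda\,\Big(\frac{eE_0}{\eta v}\Big)^2 . \tag{31}
$$

For vortices, $eE_0$ stands for the second-order pinning force, and Eq. (31) is the relative change of the Hall conductivity.

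### E. The Longitudinal Field

We return to weak damping and to the full expression (11). Its first term is enhanced by $1/\eta$, since Eq. (13) gives

$$
\int_{k_2}|X_2|^2=\frac A4\int_k\frac{D_L^2}{|\Delta|^2}=\frac{Ag}{2\eta|\omega_2|}.
$$

The double pole in $X_1Y_1$ does not pinch the contour and gives no such factor.

The only other enhanced term is $X_1X_2\bar Y_3$ with $Q=-P$. The substitution $(p,q)\to(-q,-p)$ conjugates it at leading order in $\kappa/K$, so its imaginary part integrates to zero. For the same pair, $\int_{k_3}S_3''=0$ by oddness. With $\operatorname{sgn}0=0$, we obtain

$$
F_4\simeq-\frac{g^2}{2\eta}\sum_{P,Q\neq0}\Gamma(P)\Gamma(Q)\,P\,P^2A\;\frac{\operatorname{sgn}\omega_1-\operatorname{sgn}(\omega_1+\omega_2)}{|\omega_2|}. \tag{32}
$$

Consider the $x$ component for the shortest vectors, in units of $\Gamma^2K^6/v$. The pairs $Q=-P$ contribute $9$ to the sum. The others contribute $3[z+(1-z)+z/(1-z)]$. Therefore

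$$
F_{4x}=-C_L\,\frac{(eE_0)^2}{\eta v},\qquad C_L=\frac3{32}\Big(3+\frac1{1-z}\Big). \tag{33}
$$

## VI. SUMMARY OF THE MAIN RESULTS

### A. Transport in a Hall Bar

For Gaussian disorder dominated by the shortest reciprocal vectors, and for weak damping, the characteristics through fourth order are

$$
E_x=\frac{\eta v}e+E_0\cos\varphi-C_L\frac{eE_0^2}{\eta v}, \tag{34}
$$

$$
\rho_H=\frac B{ne}\left[1-C\Big(\frac{E_0}{Bv}\Big)^2\right]. \tag{35}
$$

The last term in each is new. The coefficients are as follows.

| Sliding direction | $C$, bare Coulomb | $C$, screened | $C_L$ |
|---|---|---|---|
| Along a lattice row | $\simeq0.04$ | $0.189$ | $3/8$ |
| Along a reciprocal vector | $\simeq0.2$ | $0.082$ | $15/32$ |

Neither the elastic moduli nor the damping appears in Eq. (35). For a known orientation, the longitudinal offset fixes the Hall correction.

Impurities of one sign add the Hall field $F_{3y}^-/e$ of Eq. (18). For a screened interaction it is independent of the magnitude of the current. For the bare interaction it grows as $v^{1/3}$ at weak damping and as $v^{1/2}$ at strong damping. Screening, which leaves the form of the second-order law unchanged, therefore changes the form of the Hall characteristic.

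### B. Range of Validity

Equations (10) and (12) are exact coefficients of the disorder expansion. The formulas of Secs. IV and V are their leading terms in the stated limits.

We have proved convergence of the series in a finite sample, and convergence of these two coefficients as the sample grows. We have not bounded the remainder uniformly in the area. For an infinite crystal our results thus have the same perturbative status as those of Refs. [1,2,4].

Equation (34) shows that the expansion requires $eE_0\ll\eta v$. The longitudinal field, and not merely the total field, must greatly exceed $E_0$. Dislocations, thermal effects, and transverse pinning exactly on a lattice axis [9] are not treated.

## VII. RELATION TO EXPERIMENTS

The conditions $eE_0\ll\eta v$ and $\eta/b\ll(D_T/D_L)^{1/2}$ make the relative correction in Eq. (35) much smaller than $D_T/D_L$. A nearly classical Hall resistivity is therefore still expected at high velocity.

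Gated samples are the most favorable place to seek the deviations, because screening increases $D_T/D_L$. There the two mechanisms can be separated by their dependence on the current. One gives a constant intercept in the Hall field, and the other falls off as $1/v$.

A Hall threshold of about a tenth of the longitudinal threshold has been reported in GaAs and attributed to transverse pinning [15]. Our calculation does not apply near threshold and does not explain that observation. It does show that a Hall intercept extrapolated from large currents can occur without transverse pinning.

## VIII. CONCLUSIONS

The Hall resistivity of a sliding elastic Wigner crystal is not fixed at $B/ne$ by isotropy. It changes at third order for impurities of one sign and at fourth order for Gaussian disorder. We have obtained both coefficients for arbitrary velocity and damping, evaluated them in the elastic regime, and found the next term of the longitudinal law. The same calculation shows that weak collective pinning changes the Hall conductivity of a moving two-dimensional vortex lattice.
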